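\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[all]{xy}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{nota}[defi]{Notation}

\newcommand{\Alb}{\mathbf{Alb}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kb}{\overline{K}}

\title{On the Abelian Fundamental Group Scheme of a Family with Arbitrary Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Let $S$ be a Dedekind scheme whose function field is finitely generated over $\QQ$, and let $X$ be a connected, normal, separated $S$-scheme of finite type with a section $x$. We do not assume that $X$ is proper, and we assume nothing about its closed fibers or its Picard scheme. We prove that the morphism from $\pi_1(X,x)^{ab}$ to the fundamental group scheme of the semi-abelian Albanese scheme of $X$ is finite and surjective. It is faithfully flat for every such $X$ if and only if the absolute ramification index is less than $p-1$ at every point of $S$ of residue characteristic $p>0$. In particular, the abelian fundamental group scheme of a normal proper pointed scheme over $\ZZ$ is finite.
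\medskip

\textbf{Mathematics Subject Classification}: Primary: 14H30, 14K30, 14L15. Secondary: 11G10.

\textbf{Key words}: torsors, fundamental group scheme, Albanese scheme, bad reduction.

\tableofcontents

\section{Introduction}

Over an algebraically closed field of characteristic zero, the abelianized fundamental group of a smooth variety is an extension of the Tate module of its Albanese variety by a finite group. Antei (\cite{An}, Theorem 3.6) carried this over to the fundamental group scheme of a pointed scheme $f:X\to S$ over a Dedekind scheme. He assumes that $\OO_S\simeq f_*\OO_X$ universally, that $\Pic^0_{X/S}$ is a projective abelian scheme and that $\Pic^\tau_{X/S}$ is projective and flat. He obtains an exact sequence
\begin{equation}\label{eqExact}
0\longrightarrow F\longrightarrow \pi_1(X,x)^{ab}\stackrel{\varphi}{\longrightarrow}\pi_1(\Alb_{X/S},0)\longrightarrow 0
\end{equation}
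where $F=(\mathbf{NS}^\tau_{X/S})^\vee$ is finite and flat. These assumptions exclude, for instance, every affine curve and every proper curve whose Jacobian has a place of bad reduction.

In this paper we remove them. Assume that the function field of $S$ is finitely generated over $\QQ$, or that $S$ is a smooth curve over a field of characteristic zero. Let $X$ be \emph{any} connected, normal, separated $S$-scheme of finite type with a section, and let $X\to\Alb_{X/S}$ be its universal pointed morphism to an extension of an abelian scheme by a torus. In \textbf{Theorem \ref{teoMain}} we prove that there are an integer $N$, a finite flat group scheme $Q$ and a cartesian square
\begin{equation}\label{eqSquare}
\vcenter{\xymatrix{\pi_1(X,x)^{ab}\ar[r]^(.45){\varphi}\ar[d] & \pi_1(\Alb_{X/S},0)\ar[d]\\ Q\ar[r]^(.4){q} & {}_N\Alb_{X/S}}}
\end{equation}
in which $q$ is generically surjective. So $\varphi$ is always finite and surjective. The sequence (\ref{eqExact}) is exact, with $F$ finite and flat, as soon as the absolute ramification index is less than $p-1$ at every point of residue characteristic $p>0$. Among one-dimensional bases with finitely generated function field, this condition is also necessary for (\ref{eqExact}) to hold for all $X$ (\textbf{Corollary \ref{corSharp}}).

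The finiteness of $\varphi$ is a global phenomenon: it fails over $\ZZ_p$. Over an arbitrary Dedekind scheme, of any characteristic, we still obtain (\ref{eqSquare}) when $\Pic^\tau_{X/S}$ is separated of finite type with proper fibers. In that case we determine exactly when (\ref{eqExact}) holds (\textbf{Theorem \ref{teoPic}}), and this contains Antei's theorem. Consequences for the extension of torsors are drawn in \textbf{Theorem \ref{teoExt}}. We give no bound for $N$, and we prove no positive result in characteristic $p$ beyond Theorem \ref{teoPic}.

Antei's theorem has been complemented in several directions. Over fields, Langer (\cite{La}, \S 7) allows a non-reduced Picard scheme, and Cais and Otabe \cite{CO} treat open curves. Sen \cite{Sen} gives a logarithmic version for smooth proper families. Relative Albanese morphisms are studied by Brochard \cite{Br} and by Laurent and Schr\"oer \cite{LS} under hypotheses on $\Pic^\tau_{X/S}$. For curves with bad reduction, Mehidi \cite{Me} gives criteria for extending a given torsor. The finiteness statement closest to ours is the theorem of Katz and Lang \cite{KL}, recently extended by Steklov \cite{St}. It concerns Galois coinvariants, hence torsors under constant groups. Here all finite flat commutative group schemes are allowed, and we need Faltings' isogeny theorem to show that any infinite supply of torsors comes from a semi-abelian scheme. The role of the bound $p-1$, for group schemes and for Picard schemes, was discovered by Raynaud (\cite{Ra1}, \cite{Ra2}).

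\begin{nota}\label{nota}
Throughout, $S$ is a connected noetherian Dedekind scheme with generic point $\eta=Spec(K)$, and $\Gamma$ is the absolute Galois group of $K$. A point $s\neq\eta$ is \emph{mild} if its residue characteristic is $0$, or if it is $p>0$, $char(K)=0$ and $v_s(p)<p-1$.

Group schemes are commutative unless otherwise stated. We write ${}_nG$ for the kernel of $n$ on $G$, $M^\vee$ for a Cartier dual and $A^*$ for a dual abelian scheme. A \emph{model map} is a morphism of finite flat group schemes which is an isomorphism on generic fibers. A \emph{semi-abelian scheme} is an extension of an abelian scheme by a torus.

A \emph{normal pointed $S$-scheme} is a connected, normal, separated $S$-scheme $X$ of finite type with a section $x$. It is faithfully flat over $S$, and if $char(K)=0$ then $X_\eta$ is geometrically integral and geometrically normal.
\end{nota}

\section{Preliminaries}

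In this section $char(K)=0$.

\subsection{Finite flat group schemes}

\begin{teo}\label{teoBound}
Let $R$ be a discrete valuation ring of characteristic zero. There is an integer $c(R)\geq 1$ such that, for all finite flat $R$-group schemes $M,M'$ and every morphism $h$ between their generic fibers, $c(R)h$ extends to a morphism $M\to M'$. If the closed point is mild one can take $c(R)=1$.
\end{teo}
\proof Only the $p$-primary parts in residue characteristic $p>0$ matter, the others being \'etale. The first assertion is due to Bondarko and Liu; see \cite{Bo}, Theorem 1.1, and \cite{VZ}. (Whether a morphism extends can be checked after a faithfully flat extension of $R$, so one may assume $R$ complete with perfect residue field.) The second assertion is \cite{Ra1}, Corollaire 3.3.6. \endproof

\begin{lem}\label{lemNormal}
Let $W$ be a normal integral scheme, flat over $S$, and $M$ a finite flat $S$-group scheme, not necessarily commutative. Every isomorphism between the generic fibers of two $M$-torsors over $W$ extends to $W$. Every reduction of the generic fiber of an $M$-torsor $Y$ to a subgroup of $M_\eta$ extends to a reduction of $Y$ to the schematic closure $M'$ of that subgroup.
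\end{lem}
\proof The scheme of isomorphisms and the scheme $Y/M'$ are finite over $W$. A generic section of a finite scheme over a normal integral scheme extends (cf. \cite{AEG}, \S 3). \endproof

\begin{lem}\label{lemRigid}
Let $h:\mu\to M$ be a morphism of finite flat group schemes over a discrete valuation ring, with $\mu$ diagonalizable. If $h$ is zero on the closed fiber then $h=0$. If $h$ is injective on the generic fiber then $h$ is a closed immersion.
\end{lem}
\proof The group $\mu^\vee$ is constant and every connected component of $M^\vee$ meets the closed fiber. This gives the first assertion. For the second, the kernel of $h$ on the closed fiber lifts to a diagonalizable subgroup of $\mu$. That subgroup is killed by $h$, hence trivial. \endproof

\subsection{The Albanese scheme}

For a semi-abelian variety $G$ over $K$ put $TG:=\varprojlim {}_nG(\Kb)$. This $\Gamma$-module is the \'etale fundamental group of $G_{\Kb}$. A surjection $G\to G'$ induces a map $TG\to TG'$ with finite cokernel, which is surjective if the kernel of $G\to G'$ is connected.

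We say that $G$ has \emph{good reduction} if it is the generic fiber of a semi-abelian $S$-scheme. Morphisms between generic fibers of semi-abelian schemes extend uniquely (\cite{FC}, I, Proposition 2.7). Extensions of an abelian scheme $A$ by a torus are classified by morphisms from the character group to $A^*$, and these extend from $\eta$ to $S$. Hence $G$ has good reduction if and only if its maximal torus and its abelian quotient do. By the criterion of N\'eron--Ogg--Shafarevich (\cite{BLR}, \S 7.4, Theorem 5), good reduction passes to semi-abelian subvarieties, quotients and isogenous varieties. It can be checked over the completed strict henselizations of $S$.

Let $(X,x)$ be a normal pointed $S$-scheme. We denote by $\gamma_0:X_\eta\to G_0$ Serre's universal pointed morphism to a semi-abelian variety. Its formation commutes with field extensions (\cite{Wi}, Appendix A). We put $\Pi:=\pi_1^{\text{\'et}}(X_{\Kb},x)^{ab}$.

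\begin{lem}\label{lemGeom}
The map $\gamma_{0*}:\Pi\to TG_0$ is surjective with finite kernel.
\end{lem}
\proof This is known; we recall the reduction to the smooth case. By the Lefschetz principle we may work with a normal complex variety $V$. If the map were not surjective, $\gamma_0$ would lift through a nontrivial isogeny, contradicting its universality.

Let $W\to V$ be a resolution with $W$ quasi-projective, and let $G_W$ be the Albanese variety of $W$. Then $H_1(W,\QQ)\simeq H_1(G_W,\QQ)$ (\cite{SS}, Proposition 4.4). As $V$ is normal, $H_1(W,\QQ)\to H_1(V,\QQ)$ is surjective. Its kernel is a mixed Hodge substructure, so it is $H_1(H,\QQ)$ for a semi-abelian subvariety $H\subset G_W$ (\cite{De}, 10.1.3).

If a smooth proper curve $C\to W$ is contracted in $V$, then $C\to G_W/H$ is zero on $H_1$. It therefore lifts to the universal cover and is constant. Since $W\to V$ has connected fibers and $V$ is normal, $W\to G_W/H$ factors through $V$. The resulting morphism is an isomorphism on $H_1(-,\QQ)$ and, up to translation, factors through $G_0$. So $H_1(V,\ZZ)\to H_1(G_0,\ZZ)$ has finite kernel. \endproof

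Call a closed subgroup $H\subset G_0$ \emph{admissible} if $G_0/H$ has good reduction and $X_\eta\to G_0/H$ extends to a morphism from $X$ to its semi-abelian model.

\begin{prop}\label{propAlb}
There is a smallest admissible subgroup $H_0$, and it is connected. The corresponding morphism $\lambda:X\to\Alb_{X/S}$ to the model of $G_0/H_0$ is universal among pointed morphisms from $X$ to semi-abelian $S$-schemes.
\end{prop}
\proof Let $G'\to G$ be a morphism of semi-abelian schemes with finite generic kernel. The induced morphisms of tori and of abelian schemes have finite generic kernels, so they are finite. Hence $G'\to G$ is finite. As $X$ is normal, a morphism $X_\eta\to G'_\eta$ extends to $X$ whenever its composite with $G'_\eta\to G_\eta$ does.

Apply this to $G_0/(H\cap H')\to G_0/H\times G_0/H'$ and to $G_0/H^0\to G_0/H$. We see that admissible subgroups are stable under intersection and under passage to the identity component. This gives $H_0$. A pointed morphism $X\to G$ induces a morphism $G_0\to G_\eta$, whose kernel is admissible by the same remark. So we get a unique morphism $G_0/H_0\to G_\eta$, and it extends over $S$. \endproof

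\subsection{Thin submodules}

In this subsection $K$ is finitely generated over $\QQ$.

\begin{defi}
Let $G$ be a semi-abelian variety over $K$. A closed $\Gamma$-submodule $Z\subset TG$ is \emph{thin} if it contains no subgroup $N\cdot TH$, where $N\geq 1$ and $H$ is a nonzero semi-abelian subvariety of $G_{\Kb}$.
\end{defi}

Replacing $H$ by the sum of its conjugates, one sees that it is enough to test subvarieties defined over $K$.

We use the following form of Faltings' theorem (\cite{Fa}; see \cite{GR} for this formulation). \emph{For an abelian variety $A$ over $K$ there is an $r\geq1$ such that every $A'$ isogenous to $A$ over $K$ admits an isogeny $A'\to A$ whose kernel is killed by $r$.} The way it is used below to turn submodules into endomorphisms goes back to Tate and Zarhin (cf. \cite{Za}).

\begin{lem}\label{lemFaltings}
Let $A$ be an abelian variety over $K$, $E:=End_K(A)$ and $Z\subset TA$ a thin submodule. Let $\Lambda$ be a left $E$-module, free of finite rank over $\ZZ$, and let $\xi\in\Lambda$. Assume that there is a $c\geq 1$ such that, for all $n\geq 1$ and $u\in E$,
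$$u(Z)\subset nTA\quad\Longrightarrow\quad c\,u\xi\in n\Lambda.$$
Then $\xi=0$.
\end{lem}
\proof Suppose $\xi\neq0$ and let $J\subset E$ be its annihilator. The algebra $E_\QQ$ is semisimple, so $J_\QQ=E_\QQ\varepsilon$ for an idempotent $\varepsilon\neq1$. The image $H$ of a multiple of $1-\varepsilon$ is a nonzero abelian subvariety killed by $J$.

Let $c'\geq 1$ kill the torsion of $\Lambda/E\xi$. If $cu\xi\in n\Lambda$, then $cc'u\xi\in nE\xi$, that is $cc'u\in J+nE$. Therefore
\begin{equation}\label{eqImpl}
u(Z)\subset nTA\quad\Longrightarrow\quad cc'u(TH)\subset nTA.
\end{equation}

Fix $n$. There are isogenies $a:A'\to A$ and $b:A\to A'$ over $K$ with $a(TA')=Z+nTA$, $ab=n$ and $ba=n$. By Faltings' theorem there are $w:A'\to A$ and $w':A\to A'$ with $w'w=r$. The endomorphism $u:=wb$ satisfies $u(Z)\subset wba(TA')\subset nTA$. Applying $aw'$ to the conclusion of (\ref{eqImpl}) gives $cc'rn\cdot TH\subset n\,a(TA')$, so that
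$$cc'r\cdot TH\subset Z+nTA.$$
This holds for all $n$ and $Z$ is closed. Hence $cc'r\cdot TH\subset Z$, a contradiction. \endproof

The Tate module of a semi-abelian variety need not be semisimple. We get around this with the Mordell--Weil theorem, in the spirit of \cite{KL}.

\begin{lem}\label{lemMW}
Let $0\to D\to G\to A\to0$ be an extension of an abelian variety by a torus. The image in $TA$ of a thin submodule $Z\subset TG$ is thin.
\end{lem}
\proof Suppose that the image contains $N\cdot TB$ with $B\neq0$. After a finite extension of $K$, we may assume that $B$ is defined over $K$ and that $D$ is split. Replace $G$ by its pull back $G'$ along $N:B\to A$, and $Z$ by its inverse image in $TG'$. That inverse image is thin because $G'\to G$ has finite kernel. We may thus assume that $A\neq0$ and that $Z\to TA$ is surjective.

Then $TG/Z$ is a quotient of $TD$, so $\Gamma$ acts on it through the cyclotomic character. Hence $Z$ is an intersection of kernels of $\Gamma$-equivariant maps $\theta:TG\to\mu_n(\Kb)$. Each $\theta$ defines a $\mu_n$-torsor over $G$.

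The group $Pic(G)$ is a quotient of $Pic(A)$. It is therefore finitely generated, by the theorems of Mordell--Weil--N\'eron and N\'eron--Severi. Let $m\geq1$ kill its torsion. By the Kummer sequence, the torsor defined by $m\theta$ comes from a unit on $G$. By Rosenlicht's lemma this unit is a constant times a character. So $m\theta$ kills $TH$, where $H$ is the identity component of the intersection of the kernels of all characters of $G$. Thus $m\cdot TH\subset Z$. But $G/H$ is affine and $A\neq0$, so $H\neq0$, a contradiction. \endproof

\section{The abelian fundamental group scheme}

The fundamental group scheme was defined by Nori over a field and by Gasbarri over a Dedekind scheme. For a normal pointed $S$-scheme $(X,x)$ its existence is proved in \cite{AEG}. As in \cite{An}, $\pi_1(X,x)^{ab}$ is the projective limit of the groups $M$ of all pointed torsors $(Y,M)$ over $X$ with $M$ finite, flat and commutative. It is flat over $S$.

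Assume $char(K)=0$. The generic fiber of such a torsor corresponds to a $\Gamma$-equivariant map $\Pi\to M(\Kb)$. We speak of a \emph{quotient torsor} when this map is surjective. By lemma \ref{lemNormal}, quotient torsors are cofinal. Moreover two of them, with groups $M$ and $M'$, are dominated by a third, whose group is the closure of the image of $\Pi$ in $M\times M'$. We call it their \emph{join}. Write
$$\pi_1(X,x)^{ab}(\Kb)=\Pi/Z.$$
Every finite $\Gamma$-quotient of $\Pi/Z$ comes from a quotient torsor: divide a large enough $M$ by the closure of the appropriate subgroup of $M_\eta$.

If $G$ is semi-abelian and $g:W\to G$ is a morphism, we denote by $\kappa_n(g)$ the ${}_nG$-torsor over $W$ obtained by pulling back $n:G\to G$. Its class is additive in $g$, and it vanishes if and only if $g\in nG(W)$.

\begin{lem}
If $char(K)=0$ and $G$ is a semi-abelian $S$-scheme, then $\pi_1(G,0)=\varprojlim{}_nG$.
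\end{lem}
\proof Since $TG_\eta$ is commutative, lemma \ref{lemNormal} shows that it suffices to consider commutative quotient torsors. Take one whose group is killed by $n$, and let $Y$ be its join with $n:G\to G$. The morphism from $Y$ to the source of $n:G\to G$ is finite and is an isomorphism on generic fibers. As $Y$ is flat over $S$ and $G$ is normal, it is an isomorphism. So the torsors $n:G\to G$ are cofinal. \endproof

\subsection{Commutative finite torsors}

Let $(X,x)$ be a normal pointed $S$-scheme. In the next two propositions $K$ is finitely generated over $\QQ$, and $\gamma:X_\eta\to G$ is a pointed morphism to a semi-abelian variety such that
$$(\star)\qquad\qquad \gamma_*:\Pi\to TG\ \text{ is surjective and }\ \gamma_*Z\ \text{ is thin.}$$
For each $n\geq1$ choose a quotient torsor $(Y_n,M_n)$ over $X$ with
$$M_n(\Kb)=TG/(\gamma_*Z+nTG).$$
Let $\alpha_n:{}_nG\to M_{n,\eta}$ be the projection, so that $Y_{n,\eta}=\alpha_{n*}\kappa_n(\gamma)$.

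For a point $s\neq\eta$, let $R$ be the completed strict henselization of $\OO_{S,s}$ and $L$ its field of fractions. We fix an embedding $\Kb\subset\overline L$. If $L'/L$ is a finite Galois extension with ring of integers $R'$, then $Gal(L'/L)$ acts trivially on the residue field of $R'$, which is purely inseparable over that of $R$. Hence \emph{it acts trivially on the closed fiber of $M_{n,R'}$}.

\begin{prop}\label{propAb}
Assume $(\star)$ and that $G=A$ is an abelian variety. Then $A$ has good reduction and $\gamma$ extends to $X$.
\end{prop}
\proof We apply lemma \ref{lemFaltings} to $\gamma_*Z$ three times. Throughout, $n\geq1$ and $u\in E=End_K(A)$ satisfy $u(\gamma_*Z)\subset nTA$. The restriction of $u$ to ${}_nA$ then factors as
$${}_nA\stackrel{\alpha_n}{\longrightarrow}M_{n,\eta}\stackrel{\beta}{\longrightarrow}{}_nA.$$

\smallskip\noindent\textit{Step 1: the reduction is potentially good.} Fix $s$, choose a finite Galois extension $L'/L$ over which $A$ is semistable, and put $c=c(R')$. We use Raynaud's uniformization (\cite{BL}, \S 1; \cite{FC}, II and III). It provides an extension $\widetilde G$ of an abelian $R'$-scheme by a split torus $\widetilde D$, and a lattice $\Omega\subset\widetilde G(L')$ of rank $\dim\widetilde D$, such that $A(\overline L)=\widetilde G(\overline L)/\Omega$ as Galois modules. The valuation map
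$$v:\widetilde G(L')\to\widetilde G(L')/\widetilde G(R')=Hom(\Gm,\widetilde D)=:\Lambda$$
is injective on $\Omega$, and $E$ acts compatibly on all these objects. There is an $E$-equivariant exact sequence
$$0\to{}_n\widetilde G_{L'}\to{}_nA_{L'}\stackrel{\delta}{\longrightarrow}\Omega/n\Omega\to0,$$
and the fiber of $\delta$ over the class of $\omega\in\Omega$ is the torsor $\kappa_n(\omega)$.

The group $u({}_nA)_{L'}$ is a quotient of $M_{n,L'}$, so it has a finite flat model $M$ over $R'$. Let $M'\subset M$ be the closure of $M_{L'}\cap{}_n\widetilde G_{L'}$. Let $\omega\in\Omega$. The class of $u\omega$ lies in $\delta(M_{L'})$. It is thus an $L'$-point of $M/M'$, and it extends to an $R'$-point. The fiber of $M$ over this point is an $M'$-torsor over $R'$, whose generic fiber induces $\kappa_n(u\omega)$.

By theorem \ref{teoBound}, $c$ times the inclusion $M'_{L'}\subset{}_n\widetilde G_{L'}$ extends over $R'$. So $\kappa_n(cu\omega)$ comes from $H^1(R',{}_n\widetilde G)$. This group is $\widetilde G(R')/n\widetilde G(R')$, because $R'$ is strictly henselian. It follows that
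$$cu\omega\in\widetilde G(R')+n\widetilde G(L'),\qquad\text{whence}\qquad c\,u\,v(\omega)\in n\Lambda.$$
Lemma \ref{lemFaltings} gives $v(\omega)=0$. Thus $\Omega=0$, and $A_{L'}$ extends to an abelian $R'$-scheme $\mathcal A$.

\smallskip\noindent\textit{Step 2: the reduction is good.} An element $\sigma\in Gal(L'/L)$ acts semilinearly on $\mathcal A$. It induces an automorphism $\bar\sigma$ of the closed fiber $\bar A$ over the residue field of $R'$. Extend $c\alpha_n$ and $c\beta$ to morphisms $\alpha':{}_n\mathcal A\to M_{n,R'}$ and $\beta':M_{n,R'}\to{}_n\mathcal A$. The morphism $\alpha'$ commutes with $\sigma$, since its generic fiber does. On closed fibers we therefore have $\alpha'\bar\sigma=\alpha'$. As $\beta'\alpha'=c^2u$, the endomorphism $c^2u(\bar\sigma-1)$ kills ${}_n\bar A$, so it lies in $nEnd(\bar A)$.

Lemma \ref{lemFaltings}, with $\Lambda=End(\bar A)$, gives $\bar\sigma=1$. Hence $Gal(\overline L/L)$ acts trivially on the torsion of $A$ of order invertible in $R$. So $A$ has good reduction at $s$. From now on $A$ also denotes the resulting abelian scheme over $S$.

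\smallskip\noindent\textit{Step 3: $\gamma$ extends.} Let $X''\subset X\times_SA$ be the closure of the graph of $\gamma$. Let $X'$ be its normalization, which is finite over $X''$ since $S$ is excellent, and let $\gamma':X'\to A$ be the projection. The morphism $X''\to X$ is proper and birational. By Zariski's main theorem it suffices to show that its fibers are finite.

If they are not, there are an algebraically closed field $k$, a smooth projective connected $k$-curve $C$ and a morphism $C\to X'$ lying over a $k$-point of $X$, such that the induced morphism $g:C\to A_k$ is not constant. This point lies over some $s\neq\eta$. We localize at $s$ and now put $c=c(\OO_{S,s})$.

Extend $c\beta$ to $\beta':M_n\to{}_nA$. The torsors $\beta'_*Y_n\times_XX'$ and $\kappa_n(cu\gamma')$ have isomorphic generic fibers, so they are isomorphic by lemma \ref{lemNormal}. The first is trivial on $C$, because $C$ maps to a $k$-point of $X$. Hence $cug\in nA(C)$. Now
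$$\Lambda:=A(C)/A(k)=Hom(Jac(C),A_k)$$
is a left $E$-module, free of finite rank over $\ZZ$. By lemma \ref{lemFaltings} the class of $g$ in $\Lambda$ is zero, a contradiction. \endproof

\begin{prop}\label{propSemi}
Assume $(\star)$. Then $G$ has good reduction and $\gamma$ extends to $X$.
\end{prop}
\proof Write $G$ as an extension of an abelian variety $A$ by a torus $D$. By lemma \ref{lemMW}, $X_\eta\to A$ satisfies $(\star)$. By proposition \ref{propAb}, $A$ extends to an abelian scheme and we get a morphism $X\to A$.

\smallskip\noindent\textit{Step 1: $D$ has good reduction.} Fix $s$, choose a finite Galois extension $L'/L$ splitting $D$, and put $c=c(R')$. Let $\mathcal D$ be the split $R'$-torus extending $D_{L'}$. An element $\sigma\in Gal(L'/L)$ acts semilinearly on $\mathcal D$. On the closed fiber it agrees with the $R'$-automorphism $[\sigma]$ of $\mathcal D$ defined by the Galois action on cocharacters.

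Extend the restriction of $c\alpha_n$ to a morphism $\alpha':{}_n\mathcal D\to M_{n,R'}$. As in Step 2 above, $\alpha'\circ([\sigma]-1)$ is zero on the closed fiber. It is therefore zero, by lemma \ref{lemRigid}. This holds for every $n$, so $c([\sigma]-1)TD\subset\gamma_*Z$. Since $\gamma_*Z$ is thin, the subtorus $([\sigma]-1)D_{\Kb}$ is trivial. Thus $D$ splits over $L$.

It follows that $G$ has good reduction. We keep the letters $D$ and $G$ for the models over $S$.

\smallskip\noindent\textit{Step 2: $\gamma$ extends.} The morphism $\gamma$ is a section over $X_\eta$ of the affine $X$-scheme $X\times_AG$. As $X$ is normal, it is enough to extend it at each generic point of a closed fiber $X_s$. Let $O$ be the strict henselization of $X$ at such a point. It is a discrete valuation ring; let $\varpi$ be a uniformizer. We must show that $\gamma\in G(O)$.

The torus $D_O$ is split and $G(O)\to A(O)$ is surjective. So in $G(Frac(O))$ we can write
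$$\gamma=g+\nu(\varpi),\qquad g\in G(O),\quad \nu\in Hom(\Gm,D_O).$$
Put $c=c(\OO_{S,s})$ and extend $c\alpha_n$ to $\alpha':{}_nG\to M_n$ over $\OO_{S,s}$. The class
$$c[Y_n]-\alpha'_*\kappa_n(g)\in H^1(O,M_n)$$
has generic fiber $(\alpha'\nu)_*\kappa_n(\varpi)$. By lemma \ref{lemRigid}, $\alpha'\nu:\mu_n\to M_{n,O}$ is a quotient map $\mu_n\to\mu_d$ followed by a closed immersion. By lemma \ref{lemNormal}, the $\mu_d$-torsor $\kappa_d(\varpi)$ extends over $O$. Then $\varpi$ is a unit times a $d$-th power, so $d=1$.

Thus $c\alpha_n\nu=0$ on $\mu_n$ for every $n$, that is, $c\,\nu(T\Gm)\subset\gamma_*Z$. Since $\gamma_*Z$ is thin, $\nu=0$. \endproof

\begin{prop}\label{propGeneric}
Assume that $K$ is finitely generated over $\QQ$, or that $S$ is a smooth curve over a field of characteristic zero. Then $\varphi_\eta$ is surjective with finite kernel.
\end{prop}
\proof On $\Kb$-points $\varphi$ is the map $\Pi/Z\to TG_0/TH_0$. It is surjective by lemma \ref{lemGeom}.

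Let $K$ be finitely generated. Choose a semi-abelian subvariety $H\subset G_0$ of maximal dimension such that $N\cdot TH\subset\gamma_{0*}Z$ for some $N\geq 1$. If $H'\supset H$ and $N'\cdot TH'\subset\gamma_{0*}Z+TH$, then $NN'\cdot TH'\subset\gamma_{0*}Z$, so $H'=H$. Hence $X_\eta\to G_0/H$ satisfies $(\star)$. By proposition \ref{propSemi}, $H$ is admissible, so it contains $H_0$. Thus
$$N\cdot TH_0\subset\gamma_{0*}Z\subset TH_0,$$
and we conclude by lemma \ref{lemGeom}.

Now let $S$ be a smooth curve over $k$. Enlarging $k$ inside $K$, we may assume $S$ geometrically connected. All finite flat $S$-group schemes are \'etale, so $\Pi/Z$ is the abelianization of
$$\Delta:=ker\big(\pi_1^{\text{\'et}}(X)\to\pi_1^{\text{\'et}}(S)\big)=ker\big(\pi_1^{\text{\'et}}(X_{\bar k})\to\pi_1^{\text{\'et}}(S_{\bar k})\big).$$
The triple $(S,X,x)$ descends to a triple $(S_1,X_1,x_1)$ over a finitely generated subfield of $k$. The group $\Delta$ is the same for both, since in characteristic zero geometric fundamental groups are invariant under extension of the ground field. By the first case, $X\to\Alb_{X_1/S_1}\times_{S_1}S$ induces a map with finite kernel on $\Delta^{ab}$. This morphism factors through $\Alb_{X/S}$. \endproof

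It remains to pass from the generic fiber to $S$.

\begin{prop}\label{propSquare}
Assume that $char(K)=0$ and that $\varphi_\eta$ has finite kernel. Then there is a cartesian square (\ref{eqSquare}) with $Q$ finite and flat and $q_\eta$ surjective.
\end{prop}
\proof Put $G=\Alb_{X/S}$ and let $m$ be the order of $ker(\varphi_\eta)$. There is a $\Gamma$-equivariant map $\psi_0:TG_\eta\to\Pi/Z$ with $\psi_0\varphi=m$ and $\varphi\psi_0=m$.

\smallskip\noindent\textit{Step 1: a multiple of $\psi_0$ extends over $S$.} As $\lambda(X_\eta)$ generates $G_\eta$, the morphism $\Sigma:X^r\to G$, $(x_i)\mapsto\sum\lambda(x_i)$, is dominant for large $r$. Spread out a closed point of its generic fiber. We obtain a nonempty open $V\subset G$ and a finite flat morphism $W\to V$, of some degree $d\geq1$, which factors through $\Sigma$. Let $U\subset S$ be a nonempty open, contained in the image of $V$, on which $m\cdot d!$ is invertible. Put
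$$c=\prod_{s\notin U}c(\OO_{S,s}),\qquad N=cm.$$
We claim that $c\psi_0$ extends to a morphism $\psi:\varprojlim{}_nG\to\pi_1(X,x)^{ab}$.

Let $(Y,M)$ be a quotient torsor with $M$ killed by $n$. We must extend the map ${}_nG_\eta\to M_\eta$ induced by $c\psi_0$ over each $\OO_{S,s}$. For $s\notin U$ this is theorem \ref{teoBound}. For $s\in U$ we may assume that $s$ has residue characteristic $p>0$ and that $n$ is a power of $p$.

Let $M'$ be the group of the join of $Y$ and $\kappa_n(\lambda)$. As $p\nmid m$, the projection $M'\to{}_nG$ is a model map. Let $I\subset{}_nG_s$ be the image of $M'_s$. The torsor $\kappa_n(\lambda_s)$ reduces to $I$, so $\lambda_s$ lifts through the isogeny $G_s/I\to G_s$ induced by $n$. Then so do $\Sigma_s$ and $W_s\to V_s$. Comparing residue fields over the generic point of $G_s$, we see that this isogeny has degree at most $d$. Its degree is a power of $p$ and $p>d$, so $I={}_nG_s$.

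Hence $M'\to{}_nG$ is an isomorphism over $\OO_{S,s}$. We obtain a morphism ${}_nG\simeq M'\to M$, and $m$ times this morphism extends the map induced by $\psi_0$. This proves the claim. By flatness, $\varphi\psi=N$ and $\psi\varphi=N$.

\smallskip\noindent\textit{Step 2: the square.} The cokernel of $\psi_\eta$ is killed by $N$, hence finite. Consider the quotient torsors whose generic fiber corresponds to this quotient of $\Pi$. The algebras of their groups all lie in the integral closure of $\OO_S$ in one finite \'etale $K$-algebra. So there is a maximal one, with group $Q$. Its join with $\kappa_N(\lambda)$ has the same generic fiber, because $\varphi\psi=N$. By maximality we get a generically surjective morphism $q:Q\to{}_NG$. Put
$$Q_n:={}_{nN}G\times_{{}_NG}Q,\qquad\text{so that}\qquad 0\to{}_nG\to Q_n\to Q\to0$$
is exact. The group $Q_n$ is finite and flat, and $\psi$ induces the inclusion of ${}_nG$ in it. Thus $\Pi/Z\to Q_n(\Kb)$ is surjective with kernel $\psi(nTG_\eta)$. In particular $Q_n$ is the group of the join of the $Q$-torsor and $\kappa_{nN}(\lambda)$.

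Take a quotient torsor whose group is killed by $n$, and let $M'$ be the group of its join with the $Q_n$-torsor. Then $M'\to Q_n$ is a model map. The morphism $\psi$ induces a lift ${}_nG\to M'$ of the closed immersion ${}_nG\to Q_n$, and this lift is again a closed immersion. The model map $M'/{}_nG\to Q$ is an isomorphism by maximality, so $M'\simeq Q_n$. Thus the $Q_n$-torsors are cofinal, and
$$\pi_1(X,x)^{ab}=\varprojlim Q_n=\pi_1(G,0)\times_{{}_NG}Q.$$ \endproof

\begin{teo}\label{teoMain}
Assume that $K$ is finitely generated over $\QQ$, or that $S$ is a smooth curve over a field of characteristic zero. Let $(X,x)$ be a normal pointed $S$-scheme.
\begin{enumerate}
\item There is a cartesian square (\ref{eqSquare}) with $Q$ finite and flat and $q_\eta$ surjective. In particular $\varphi$ is finite and surjective, and its kernel $F$ is finite over $S$.
\item If every point $s\neq\eta$ is mild, then $F$ is finite and flat and $\varphi$ is faithfully flat. Thus we have an exact sequence
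$$0\to F\to\pi_1(X,x)^{ab}\to\pi_1(\Alb_{X/S},0)\to0.$$
\end{enumerate}
\end{teo}
\proof The first assertion follows from propositions \ref{propGeneric} and \ref{propSquare}. The morphism $q$ is the quotient by the closure of $ker(q_\eta)$, followed by a model map. By theorem \ref{teoBound}, a model map is an isomorphism at every mild point. So in the second case $q$ is finite and faithfully flat, and the same holds for its base change $\varphi$. \endproof

\subsection{Arbitrary Dedekind schemes}

Now $S$ is arbitrary and $K$ may have any characteristic. As in \cite{An}, let $X$ be integral, and let $f:X\to S$ be separated, faithfully flat and of finite type, with a section $x$ and with $\OO_S\simeq f_*\OO_X$ universally. For a finite flat group scheme $M$, the group of classes of pointed $M$-torsors is
\begin{equation}\label{eqPic}
H^1_\bullet(X,M)\simeq Hom_S(M^\vee,\Pic^\tau_{X/S}),
\end{equation}
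and $\pi_1(A,0)=\varprojlim{}_nA$ for every abelian scheme $A$ (\cite{An}, Propositions 3.2 and 3.1).

We only assume that \emph{$\Pic^\tau_{X/S}$ is a separated $S$-scheme of finite type with proper fibers}. This holds whenever $f$ is projective and flat with normal connected geometric fibers (\cite{Kl}, Theorems 9.4.8, 9.5.4 and 9.6.16).

\begin{teo}\label{teoPic}
Under these assumptions, $\Pic^\tau_{X/S}$ has a largest closed subgroup scheme $P$ which is proper and flat over $S$. The abelian variety $(\Pic^0_{X_\eta/K})_{red}$ extends to an abelian scheme $B$, its inclusion extends to a finite morphism $j:B\to P$, and $\Alb_{X/S}=B^*$. Moreover:
\begin{enumerate}
\item there is a cartesian square (\ref{eqSquare}) with $Q$ finite and flat and $q_\eta$ faithfully flat;
\item $\varphi$ is faithfully flat if and only if $j$ is a closed immersion, and then (\ref{eqExact}) holds with $F=(P/B)^\vee$;
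\item this is the case if every point $s\neq\eta$ is mild.
\end{enumerate}
\end{teo}
\proof \textit{The group $P$.} Over the completion of $\OO_{S,s}$, the closed fiber of $\Pic^\tau_{X/S}$ lies in an open and closed proper subscheme (\cite{EGA}, 5.5.2). This subscheme contains the zero section, hence the identity component of the generic fiber. So the closure of $\Pic^0_{X_\eta/K}$ is proper over $S$. The subgroups of $\Pic^\tau_{X_\eta/K}$ which contain $\Pic^0_{X_\eta/K}$ and have proper closure are finite in number and stable under sums. The closure of the largest one is $P$.

Let $H_n\subset P$ be the closure of ${}_nP_\eta$. It is finite and flat. Every morphism from a finite flat group scheme to $\Pic^\tau_{X/S}$ factors through some $H_n$. So (\ref{eqPic}) gives $\pi_1(X,x)^{ab}=\varprojlim H_n^\vee$.

\smallskip\noindent\textit{The group $B$.} For some $n_0\geq 1$ the image $B_\eta:=n_0P_\eta$ is an abelian variety, equal to $(\Pic^0_{X_\eta/K})_{red}$; this can be checked over $\Kb$. If $n$ is invertible at $s$, then $H_n$ is \'etale at $s$, so ${}_nB_\eta$ is unramified there. Hence $B_\eta$ extends to an abelian scheme $B$.

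Let $P'\subset P$ be the closure of $B_\eta$. The closure of the diagonal $B_\eta$ in $B\times P'$ is a proper flat group scheme. Its two projections are surjective morphisms between group schemes of the same relative dimension, so they are finite. The first is birational, hence an isomorphism. This gives the finite morphism $j:B\to P'$.

For an abelian scheme $A$, pointed morphisms $X\to A$ correspond to morphisms $A^*\to\Pic^\tau_{X/S}$, and these factor uniquely through $j$. So $X\to B^*$ is universal for abelian schemes. Suppose that $X\to B^*$ lifts to an extension of $B^*$ by a torus. The classifying morphism from the character group to $B$ is then killed by $j$, so it is zero and the extension splits. Pointed morphisms from $X$ to tori are trivial. Thus $B^*$ is universal for semi-abelian schemes too. The morphism $\varphi$ is dual to the morphisms $j:{}_nB\to H_n$.

\smallskip\noindent\textit{The square.} For $n_0\mid n$ consider the proper flat group scheme $P_n:=P/H_n$ (\cite{Ana}, Th\'eor\`eme 4.C). For $k\geq1$ we have finite morphisms
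$$B\simeq B/{}_{kn}B\stackrel{j}{\longrightarrow}P_{kn}\stackrel{k}{\longrightarrow}P_n\stackrel{n}{\longrightarrow}P'.$$
They are isomorphisms on generic fibers, and their composite is $j$. The direct images of the $\OO_{P_n}$ on $P'$ therefore form an increasing family of coherent subalgebras of $j_*\OO_B$. This family is stationary, so for some $N$ all the morphisms $P_{kN}\to P_N$ are isomorphisms.

Multiplication by $k$ on $P_N$ is the quotient map $P_N\to P_{kN}$ followed by this isomorphism. So it is faithfully flat for every $k$. A proper group scheme over a field with this property is an abelian variety. Hence $P_N$ is an abelian scheme, and $P_N\simeq B$. We get an exact sequence
$$0\to H_N\to P\stackrel{\rho}{\longrightarrow}B\to0$$
in which $\rho_\eta$ is multiplication by $N$. By flatness $H_{kN}=\rho^{-1}({}_kB)$, whence a commutative diagram with exact rows
$$\xymatrix{0\ar[r]&{}_NB\ar[r]\ar[d]_j&{}_{kN}B\ar[r]^N\ar[d]_j&{}_kB\ar[r]\ar@{=}[d]&0\\0\ar[r]&H_N\ar[r]&H_{kN}\ar[r]^\rho&{}_kB\ar[r]&0.}$$
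The left square is a push out. Dualizing it and passing to the limit over $k$ gives (\ref{eqSquare}) with $Q=H_N^\vee$.

The right vertical arrow of (\ref{eqSquare}) is faithfully flat. So $\varphi$ is faithfully flat if and only if $q$ is, that is, if and only if ${}_NB\to H_N$ is a closed immersion. Since $\rho j=N$ we have $ker(j)\subset{}_NB$, so this means that $j$ is a closed immersion. In that case $F=(H_N/{}_NB)^\vee=(P/B)^\vee$. The last assertion follows as in theorem \ref{teoMain}. \endproof

\begin{rem}
Under the hypotheses of \cite{An}, Theorem 3.6, we have $P=\Pic^\tau_{X/S}$ and $B=\Pic^0_{X/S}$, and $j$ is the inclusion. We recover $F=(\mathbf{NS}^\tau_{X/S})^\vee$.
\end{rem}

\subsection{Examples and counterexamples}

\indent\textit{1. Schemes over the integers}

\begin{cor}
Let $(X,x)$ be a normal pointed scheme over $\ZZ$ and let $r$ be the rank of $\OO(X)^*$. Then $\pi_1(X,x)^{ab}$ admits a finite surjective morphism to $(\varprojlim\mu_n)^r$. If $X$ is proper, then $\pi_1(X,x)^{ab}$ is a finite flat group scheme.
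\end{cor}
\proof Over $\ZZ$ every abelian scheme is zero \cite{Fo}, and every torus is split by Minkowski's theorem. The characters of $\Alb_{X/\ZZ}$ are the units of $X$ taking the value $1$ at $x$. So $\Alb_{X/\ZZ}=\Gm^r$, and theorem \ref{teoMain} applies. \endproof

With bad reduction, $F$ is no longer determined by the N\'eron--Severi group of $X_\eta$. Let $X$ be the projective cubic $y^2+y=x^3-x^2$ over $\ZZ$, pointed at infinity. It is regular, of discriminant $-11$, and $\Pic^\tau_{X/\ZZ}$ is its smooth locus.

Let $H$ be a finite flat closed subgroup of $\Pic^\tau_{X/\ZZ}$, of order $n$. In Tate's parametrization at $11$ its points are units, so $H_{\QQ_{11}}=\mu_n$. The minimal discriminant of $X_\eta/H_\eta$ then has valuation $n$ at $11$. The three curves of conductor $11$ have discriminants $-11$, $-11^5$ and $-11$, so $n$ is $1$ or $5$. The point $(0,0)$ generates a closed subgroup $\ZZ/5\ZZ$. By (\ref{eqPic}), $F=\pi_1(X,\infty)^{ab}=\mu_5$.

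\medskip
\indent\textit{2. The ramification bound}

\begin{cor}\label{corSharp}
Let $S$ have dimension one and let $K$ be finitely generated over its prime field. The following are equivalent:
\begin{enumerate}
\item for every normal pointed $S$-scheme $X$, the sequence (\ref{eqExact}) is exact with $F$ finite and flat;
\item the same holds for every smooth affine pointed $S$-curve with connected fibers;
\item every closed point of $S$ is mild.
\end{enumerate}
\end{cor}
\proof By theorem \ref{teoMain} we only have to show that the second condition implies the third. If $char(K)=p>0$, take $X=\mathbb A^1_S$. Its Albanese scheme is zero. The $\alpha_{p^k}$-torsors $t\mapsto t^{p^k}$ show that $\pi_1(X,0)^{ab}$ is not finite.

Let $char(K)=0$, and let $s$ be a point of residue characteristic $p>0$ with $v_s(p)\geq p-1$ and uniformizer $\varpi$. We use the Kummer--Artin--Schreier isogeny of \cite{SOS}. Let $\mathcal G_k$ be the smooth affine group scheme which is $\Gm$, with coordinate $t$, away from $s$, and which is
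$$Spec\big(\OO_{S,s}[z,(1+\varpi^kz)^{-1}]\big),\qquad t=1+\varpi^kz,$$
at $s$. The map $t\mapsto t^p$ defines a morphism $\mathcal G_1\to\mathcal G_p$. At $s$ it is given by the polynomial $((1+\varpi z)^p-1)/\varpi^p$, which is monic with integral coefficients. So it is a torsor under its finite flat kernel $M$. The model map $t:M\to\mu_p$ is zero on the fiber at $s$.

Take $X=\mathcal G_p$, whose Albanese scheme is $\Gm$. The composite of $\varphi$ with the faithfully flat morphism $\pi_1(\Gm,1)\to\mu_p$ factors through $M\to\mu_p$. Hence $\varphi$ is not faithfully flat. \endproof

\indent\textit{3. Henselian bases}
\medskip

\noindent The hypothesis on $S$ in theorem \ref{teoMain} cannot be dropped. Over a henselian discrete valuation ring, let $X$ be a Weierstrass cubic with smooth generic fiber and nodal closed fiber. Then $X$ is normal and $\Alb_{X/S}=0$. The finite part of the quasi-finite flat group ${}_n\Pic^\tau_{X/S}$ has order $n$. So $\pi_1(X,x)^{ab}$ is infinite by (\ref{eqPic}).

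\medskip
\indent\textit{4. Non normal schemes}
\medskip

\noindent Normality cannot be dropped either. Glue the sections $0$ and $\infty$ of $\mathbb P^1_S$. The resulting scheme has no nonconstant morphism to a semi-abelian scheme. It has pointed $\ZZ/n\ZZ$-torsors with geometrically connected fibers for every $n$.

\subsection{Extension of commutative finite torsors}

Under the hypotheses of \cite{An}, every commutative quotient pointed torsor over $X_\eta$ extends to $X$ (\cite{An}, Theorem 3.10). For a general normal model, the torsors that extend are governed by the Albanese scheme.

\begin{teo}\label{teoExt}
Let $S$ and $(X,x)$ be as in theorem \ref{teoMain}.
\begin{enumerate}
\item There is an $N\geq1$ such that, for every finite flat commutative $S$-group scheme $M$, the map
$$\lambda^*:H^1_\bullet(\Alb_{X/S},M)\to H^1_\bullet(X,M)$$
is injective and its cokernel is killed by $N$.
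\item The commutative quotient pointed torsors over $X_\eta$ which extend to finite flat torsors over $X$ are finite in number if and only if $\Alb_{X/S}=0$. This holds for every normal model $X$ of $X_\eta$ if the Albanese variety of $X_\eta$ has no nonzero quotient with good reduction over $S$.
\end{enumerate}
\end{teo}
\proof A class in $H^1_\bullet(X,M)$ is a morphism $h:\pi_1(X,x)^{ab}\to M$, and $\lambda^*$ is composition with $\varphi$. It is injective because $\varphi_\eta$ is surjective and $\pi_1(\Alb_{X/S},0)$ is flat. With $\psi$ as in the proof of proposition \ref{propSquare}, we have $Nh=(h\psi)\varphi$. This proves the first assertion.

The torsors in the second assertion correspond to the finite $\Gamma$-quotients of $\Pi/Z$. By proposition \ref{propGeneric}, $\Pi/Z$ is finite if and only if $\Alb_{X/S}=0$. The last sentence follows from proposition \ref{propAlb}. \endproof

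\end{document}
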